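# Sharp bounds for two problems of Erdős on products of distinct integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c=0.1715\ldots$ be the Hall–Montgomery constant. Call a set of positive integers *admissible* if any two finite subsets with the same product have the same size. We prove that the largest admissible subset of $\{1,\dots,N\}$ has $(1-c+o(1))N$ elements, and that every admissible set has upper density less than $1/e$. These are the sharp answers to both parts of Erdős Problem #786. We also prove Tao's conjecture on the largest subset of $\{1,\dots,N\}$ with no $k$ distinct elements multiplying to a square (Erdős Problem #121), in an exact form. For all sufficiently large odd $k$ and all $N\ge10k$, every extremal set is a level set of a completely multiplicative function, and so has $(1-c+o(1))N$ elements.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$ and
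$$c=1-\log(1+\sqrt e)+2\int_1^{\sqrt e}\frac{\log t}{t+1}\,dt=0.171500\ldots$$
Let $A_*$ be the set of $n\le N$ with exactly one prime factor, counted with multiplicity, above $N^{1/(1+\sqrt e)}$. This is the Hall–Montgomery example, and $|A_*|=(1-c+o(1))N$; see [GS].

### Equal products

A set $A\subseteq\mathbb N$ is *admissible* if $\prod S=\prod T$ implies $|S|=|T|$ for all finite $S,T\subseteq A$. Erdős [E1, E2] asked how dense such a set can be, in $[N]$ and in $\mathbb N$. Tao observed that $A_*$ is admissible. Selfridge constructed admissible sets of density arbitrarily close to $1/e$.

The best known upper bounds are due to Li [L]. He proved that $|A|<(1-e^{-5000})N$ for admissible $A\subseteq[N]$ and large $N$. He also proved that an admissible set with a natural density has density at most $1/2$, improving Gessel's $7/8$. Following Tao, he conjectured that $A_*$ is asymptotically optimal. Erdős [E2, p. 114] reported that Ruzsa had bounded the upper density by $1/e$, but no proof has appeared (see [L]). We prove both statements.

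**Theorem 1.** *The largest admissible subset of $[N]$ has $(1-c+o(1))N$ elements.*

**Theorem 2.** *Every admissible $A\subseteq\mathbb N$ is contained, apart from a set of density zero, in $\{n:f(n)=1\}$ for some completely additive $f:\mathbb N\to\mathbb Q$. Its upper density is less than $1/e$.*

### Square products

Let $F_k(N)$ be the size of the largest subset of $[N]$ with no $k$ distinct elements whose product is a square. Let $F(N)$ be the maximum of $\#\{n\le N:g(n)=-1\}$ over completely multiplicative $g:\mathbb N\to\{\pm1\}$. Clearly $F_k(N)\ge F(N)$ for odd $k$. Granville and Soundararajan [GS] proved that $F(N)=(1-c+o(1))N$.

Erdős, Sárközy and Sós [ESS] showed that $F_3(N)\sim N$, and Erdős asked whether this holds for all odd $k$. The best known upper bound is Tao's [T]: for odd $k\ge5$, $F_k(N)\le(1-c_k+o(1))N$ with a small unspecified $c_k>0$. Tao conjectured that $\lim_N F_k(N)/N$ exists and tends to $1-c$ as $k\to\infty$ through odd values. More boldly, he conjectured that it equals $1-c$ for all odd $k\ge5$.

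**Theorem 3.** *There is an absolute constant $k_0$ such that $F_k(N)=F(N)$ for all odd $k\ge k_0$ and all $N\ge10k$. Every extremal set has the form $\{n\le N:g(n)=-1\}$ with $g:\mathbb N\to\{\pm1\}$ completely multiplicative.*

This proves Tao's first conjecture, and the bolder one for all but finitely many $k$. We do not compute $k_0$, and the case $k=5$ remains open.

### The underlying results

The main tools are two removal theorems, valid at every positive density, and a concentration theorem.

**Theorem 4.** *If $A\subseteq[N]$ is admissible, there is a completely additive $f:\mathbb N\to\mathbb Q$ with $f(a)=1$ for all but $O(N/(\log N)^{1/13})$ elements $a\in A$.*

**Theorem 5.** *Uniformly for additive $f:\mathbb N\to\mathbb R$ and $b\ne0$,*
$$\#\{n\le N:f(n)=b\}\le(1-c+o(1))N.$$

**Theorem 6.** *For every $\varepsilon>0$ there is $K$ such that the following holds for large $N$. If $A\subseteq[N]$ has no subset of odd size at most $K$ with square product, then some completely multiplicative $g:\mathbb N\to\{\pm1\}$ equals $-1$ on all but $\varepsilon N$ elements of $A$.*

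Theorems 4 and 5, together with the example $A_*$, give Theorem 1.

Theorem 5 determines a constant that Erdős, Ruzsa and Sárközy [ERS] placed between $\log2$ and $1-10^{-1000}$. For completely additive $f$, Li attributes the value $1-c$ to a remark of Tao based on [GS]. The direct reduction to [GS] needs $f/b$ to be integer-valued, so we give a full proof.

### Notation and quoted results

The letters $p,q$ denote primes, and $P^+(n)$ is the largest prime factor of $n$. The *mass* of a set of primes is the sum of their reciprocals. Let $g_*$ be completely multiplicative, with $g_*(p)=-1$ for $p>N^{1/(1+\sqrt e)}=N^{0.3775\ldots}$ and $g_*(p)=1$ otherwise. Then $A_*=\{n\le N:g_*(n)=-1\}$.

On the $y$-smooth integers we use the probability measure
$$\mu_y(s)=\frac1s\prod_{p\le y}\Big(1-\frac1p\Big),$$
under which the prime exponents are independent geometric variables.

We use the prime number theorem, Mertens' estimates and Harris's correlation inequality freely. We also use the sieve bound: if $P$ is a set of primes up to $x$, then $O(x\prod_{p\in P}(1-1/p))$ integers $n\le x$ have no prime factor in $P$. The other inputs are as follows.

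**(GS)** [GS, Corollary 1]. Uniformly for multiplicative $g:\mathbb N\to[-1,1]$,
$$\sum_{n\le N}\frac{1-g(n)}2\le(1-c+o(1))N.$$
If completely multiplicative functions $g=g_N$ attain equality, then $\sum_{p\le N}|g(p)-g_*(p)|/p=o(1)$. (The corollary is stated for completely multiplicative functions. Its extension to multiplicative functions is recorded later in §1 of [GS].)

**(H1)** [H1]. If $g$ is multiplicative, $|g|=1$, and $x^{-1}\sum_{n\le x}g(n)\not\to0$, then $\sum_p|g(p)-p^{it}|^2/p<\infty$ for some real $t$.

**(H2)** [H2]. For real additive $f$ and any $b$,
$$\#\{n\le N:f(n)=b\}\ll N\Big(\sum_{p\le N,\,f(p)\ne0}\frac1p\Big)^{-1/2}.$$

**(Sz)** Fix a finite $Z\subset\mathbb Z^2$ and $\delta>0$. For large $n$, a subset of $[n]^2$ of density at least $\delta$ contains $z+dZ$ for $\gg_{\delta,Z}n^3$ pairs $(z,d)$ with $d\ge1$. This is the multidimensional Szemerédi theorem [FK], in the standard form given by Varnavides' averaging argument.

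**(AK)** [AK]. For finite $\mathcal D\subset\mathbb N$, let $\beta(\mathcal D)$ be the density of the integers with a divisor in $\mathcal D$. Then the product set satisfies $\beta(\mathcal D\mathcal D')\le\beta(\mathcal D)\beta(\mathcal D')$.

## 2. Two lemmas

Call a positive rational *$M$-rich* if it equals $a/b$ for at least $M$ pairs $(a,b)\in A^2$. The first lemma is a variant of Li's lifting lemma [L].

**Lemma 2.1.** *Let $A$ be admissible and let $S,T\subseteq A$ be finite and disjoint. Suppose $\prod S/\prod T$ is a product of $t$ rationals that are $M$-rich, where $M>2(|S|+|T|+2t)$. Then $|S|=|T|$.*

*Proof.* Discard the factors equal to $1$. Write the others in turn as $a_i/b_i$, with $a_i,b_i\in A$ avoiding $S$, $T$ and all earlier choices. This is possible because each forbidden element excludes at most two pairs. Now apply admissibility to $\prod S\prod b_i=\prod T\prod a_i$. ∎

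For $A\subseteq[N]$ put $A_d=\{m:dm\in A\}$. Call $d$ *$\gamma$-popular* if $|A_d|\ge\gamma N/d$. Let $I_j=[2^j,2^{j+1})$.

**Lemma 2.2.** *Let $0<\gamma\le1$, and let $M\ge1$ be an integer with $13(M-1)2^j\le\gamma^2N$. There are at most $4/\gamma$ integers in $I_j$, called centres, such that every $\gamma$-popular $d\in I_j$ has a centre $d^*$ with $|A_d\cap A_{d^*}|\ge M$. In particular $d/d^*$ and $d^*/d$ are $M$-rich.*

*Proof.* Put $X=N/2^j$. For popular $d\in I_j$ we have $A_d\subseteq[1,X]$ and $|A_d|>\gamma X/2\ge M-1$. Take as centres a maximal family of popular $d\in I_j$ whose sets $A_d$ have pairwise intersections of size at most $M-1$. If there were $\lceil4/\gamma\rceil\le5/\gamma$ such sets, their union would have more than $2X-\frac{25}{2}\gamma^{-2}(M-1)\ge X$ elements, which is impossible. ∎

## 3. Proof of Theorem 4

We show that, modulo rich ratios, almost all of $A$ lies in a group with $O((\log N)^{5/6})$ generators. Cramer's rule then produces relations short enough for Lemma 2.1.

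Let $N$ be large and put
$$L=\log N,\qquad\eta=L^{-1/12},\qquad r=\lceil\sqrt L\rceil,\qquad M=\lceil\exp(L^{7/8})\rceil.$$
In this section "rich" means $M$-rich. Lemma 2.2 assigns a centre $d^*$ to every $\eta^2$-popular $d\le N^{1-\eta/2}$. There are $O(L/\eta^2)$ centres in all.

**Step 1: good primes.** Call $p$ *good* if it is $\eta$-popular and $p\le N^{1-\eta}$. Only $O(\eta N\log L)$ elements of $A$ have a prime factor that is not good.

Let $\mathcal Q$ be the set of primes in $(e^{\sqrt L},N^{\eta/2}]$. Its mass is at most $\log L$. If $p$ is good, the sieve bound shows that only $O(L^{-5/12}N/p)$ integers up to $N/p$ have no prime factor in $\mathcal Q$. Hence
$$\sum_{q\in\mathcal Q}|A_{pq}|\ge\frac{\eta N}{2p}.$$
The $q$ for which $pq$ is not $\eta^2$-popular contribute at most $\eta^2(N/p)\log L$. So the set $\mathcal Q_p$ of the remaining $q\in\mathcal Q$ has mass at least $\eta/3$.

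**Step 2: few generators.** Choose $q_1,\dots,q_r\in\mathcal Q$ independently, with probabilities proportional to $1/q$. For good $p$ let
$$C_p=\{(pq_i)^*:q_i\in\mathcal Q_p\}.$$
For fixed $p$, the primes $q$ giving any one centre lie in an interval $[Z,2Z)$, so they have mass $O(1/r)$. While fewer than $\eta^2r$ centres have appeared, the next sample therefore gives a new one with probability at least
$$\frac{\eta/3-O(\eta^2)}{\log L}\ge\frac{\eta}{4\log L}.$$
Comparison with a binomial variable and Chebyshev's inequality give $\mathbb P(|C_p|<\eta^2r)\le\eta$.

Fix a sample for which the good primes with $|C_p|<\eta^2r$ have mass $O(\eta\log L)$. Let $P$ be the set of the other good primes, and discard the elements of $A$ with a prime factor outside $P$.

Take a maximal family $p_1,\dots,p_h\in P$ whose sets $C_{p_l}$ are pairwise disjoint. Then $h\ll L/(\eta^4r)\ll L^{5/6}$. By maximality, for each $p\in P$ there are $i,j,l$ with $(pq_i)^*=(p_lq_j)^*$. Thus
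$$p=\frac{p_lq_j}{q_i}\,xx'\qquad\text{with }x,x'\text{ rich}.$$

List the $p_l$ and $q_i$ as $z_1,\dots,z_R$, where $R\ll L^{5/6}$. Let $v(p)\in\mathbb Z^R$ record the exponents in $p_lq_j/q_i$. Put $v(p)=0$ for $p\notin P$, and extend $v$ completely additively. Every remaining $a\in A$ satisfies $\|v(a)\|_1\le5L$ and
$$a=\prod_iz_i^{v(a)_i}\times(\text{a product of at most }3L\text{ rich ratios}).\tag{3.1}$$

**Step 3: linear algebra.** There are at most $(11L)^R\le M$ possible vectors $v(a)$. Discard each $a$ whose vector is shared by fewer than $M$ remaining elements. This costs at most $M^2$ elements. In total we have discarded $O(\eta N\log L)=O(N/L^{1/13})$ elements.

Let $V$ be the set of surviving vectors. Choose a basis $v_1,\dots,v_t\in V$ of its rational span, and a linear map $\psi:\mathbb Q^R\to\mathbb Q$ with all $\psi(v_i)=1$. We claim that $\psi=1$ on $V$. Then $f=\psi\circ v$ proves the theorem.

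Suppose $v_0\in V$ and $\psi(v_0)\ne1$. By Cramer's rule there are integers $e_i$ with $e_0\ne0$, $|e_i|\le(5L)^R$ and $\sum_{i=0}^te_iv_i=0$. Applying $\psi$ shows that $\sum e_i\ne0$.

For each $i$ choose $|e_i|$ distinct surviving elements with vector $v_i$. Put them in $S$ if $e_i>0$ and in $T$ if $e_i<0$. By (3.1), $\prod S/\prod T$ is a product of at most $3L(|S|+|T|)$ rich ratios. This number is $\exp(O(L^{5/6}\log L))=o(M)$. Since $|S|\ne|T|$, this contradicts Lemma 2.1. ∎

## 4. Proof of Theorem 5

The plan, averaging over scales and then using inclusion–exclusion, follows [GS, §5]. For additive $f$ let
$$Q(x)=\max_{b\in\mathbb R}\#\{n\le x:f(n)=b\},\qquad m(x)=Q(x)/x.$$

**Lemma 4.1.** *For $2\le x\le N$ we have $m(N)\le\int_0^1m(x^t)\,dt+O(1/\log x)$, uniformly in $f$.*

*Proof.* Summing $\log n=\sum_{p^k\|n}\log p^k$ over a largest level set gives
$$Q(x)\log x\le\sum_{p\le x}Q(x/p)\log p+O(x).$$
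Write $Q(x)=\sum_{n\le x}\epsilon_n$ with $\epsilon_n\in\{0,1\}$. By the prime number theorem with error term, the sum over $p$ equals
$$\sum_{n\le x}\epsilon_n\sum_{p\le x/n}\log p=x\sum_{n\le x}\frac{\epsilon_n}n+O(x)=x\int_1^xm(t)\frac{dt}t+O(x).$$
Put $I(u)=u^{-1}\int_0^um(e^v)\,dv$. We have shown that $m(e^u)\le I(u)+O(1/u)$. Hence $I'(u)=(m(e^u)-I(u))/u\le O(u^{-2})$ almost everywhere. Integrate this from $\log x$ to $\log N$. ∎

Suppose Theorem 5 fails. After rescaling, there are $\varepsilon>0$, a sequence $N\to\infty$ and additive functions $f=f_N$ with $f(n)=1$ for at least $(1-c+\varepsilon)N$ integers $n\le N$. We pass to subsequences freely.

Give a prime power $d=p^k$ the weight $w(d)=p^{-k}(1-1/p)$, and call it *active* if $f(d)\ne0$. For a set $D$ of prime powers, let $w(D)$ be its total weight and put $\omega_D(n)=\#\{d\in D:d\,\|\,n\}$.

Let $n$ be uniform in $[1,x]$ and fix $j$. The expected number of tuples of distinct $d_i\in D_i$ $(1\le i\le j)$ with all $d_i\,\|\,n$ is
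$$\sum_{\substack{d_i\in D_i\text{ pairwise coprime}\\ d_1\cdots d_j\le x}}w(d_1)\cdots w(d_j)+o(1)\qquad(x\to\infty),\tag{4.1}$$
uniformly in the sets $D_i$. Indeed, there are $o(x)$ tuples, and each contributes an error $O(1/x)$.

Let $y$ be least such that the active prime powers up to $y$ have weight at least $1/2$, with $y=\infty$ if there is no such number. There are three cases.

### Case A: $y$ is bounded

By (H2), the active prime powers up to $N$ have weight $O(1)$. A diagonal argument gives a set $D$ of finite weight such that each fixed $d$ is eventually active if $d\in D$, and eventually inactive otherwise.

As $x\to\infty$, the random set $\{d\in D:d\,\|\,n\}$ converges in total variation to a model in which different primes are independent. In this model $f(n)$ is a sum of independent variables $Z_p$. The numbers $\alpha_p=\mathbb P(Z_p\ne0)$ satisfy $\alpha_p\le1/2$ and $\sum\alpha_p\ge1/2$.

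Choose a subsum $Z$ whose $\alpha_p$ add up to some $\alpha\in[1/4,3/4]$. Then $\mathbb P(Z=0)\ge1/4$ and $\mathbb P(Z\ne0)\ge\alpha-\alpha^2\ge3/16$. So neither $Z$ nor the full sum has an atom larger than $13/16$.

Consequently there is $x_0$ such that, for each fixed $x$, eventually $m\le0.82$ on $[x_0,x]$. For large $x$, Lemma 4.1 gives $m(N)\le0.825<1-c$, a contradiction.

### Case B: $y>\sqrt N$

For $x\le\sqrt N$ with $x\to\infty$, we have $f(n)=0$ for at least $(1/2-o(1))x$ integers $n\le x$. Thus $0$ is a most frequent value up to an error $o(x)$.

Redefine $f(d)=1$ for all prime powers $d>\sqrt N$. For each prime $\sqrt N<p\le N/\log N$, this loses only $o(N/p)$ solutions of $f(n)=1$ among the multiples of $p$. The other altered prime powers divide only $o(N)$ integers up to $N$. So $o(N)$ solutions are lost in total.

Let $D=\{d:f(d)\notin\mathbb Z\}$, so that $w=w(D)\le1/2$. For $n$ uniform in $[N]$, (4.1) gives
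$$\mathbb P(\omega_D\ge2)\le w^2/2+o(1)\le w-w^2+o(1)\le\mathbb P(\omega_D=1)+o(1).$$
If $\omega_D(n)=1$ then $f(n)\ne1$. So, up to $o(N)$, at most half of the integers with $\omega_D\ge1$ are solutions.

Define a multiplicative $g$ by $g(d)=0$ for $d\in D$ and $g(d)=(-1)^{f(d)}$ at the other prime powers. Then
$$\#\{n\le N:f(n)=1\}\le\sum_{n\le N}\frac{1-g(n)}2+o(N),$$
which contradicts (GS).

### Case C: $y\to\infty$ and $y\le\sqrt N$

Put $\theta=e^{-1/2}$, $T=1+\theta<2$ and $\delta(t)=\liminf(1-m(y^t))$. By Lemma 4.1 with $x=y^T$ and Fatou's lemma, we reach a contradiction once we prove
$$\int_0^T\delta(t)\,dt\ge cT.\tag{4.2}$$

Let $D$ be the set of active prime powers up to $y$, and write $\omega=\omega_D$. Place weight $w(d)$ at the point $\log d/\log y$ for each $d\in D$. We may assume that these measures converge weakly to a measure $\nu$ on $[0,1]$. It has total mass $1/2$, and $d\nu(t)\le dt/t$ on $(0,1]$. We may also assume that $\sum_p\big(\sum_{k:\,p^k\in D}w(p^k)\big)^2$ tends to a limit $s\ge0$. Put
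$$E_1(t)=\nu([0,t]),\qquad E_2(t)=(\nu*\nu)([0,t]),\qquad\lambda=E_1(T/3)\le\tfrac12.$$

**Pointwise bounds.** Fix $0<t\le T$ and let $n$ be uniform in $[1,y^t]$. We omit $o(1)$ terms, which are uniform in the value $b$ below. By (4.1),
$$\mathbb E\omega=E_1(t),\qquad\mathbb E\,\omega(\omega-1)=E_2(t)-s,\qquad\mathbb E\,\omega(\omega-1)(\omega-2)\le3\lambda(E_2(t)-s).$$
The last bound holds because one of three numbers with product at most $y^t$ is at most $y^{T/3}$.

If $t\le1$, then $\mathbb P(f=0)\ge1/2$ and $\mathbb P(f\ne0)\ge\mathbb P(\omega=1)\ge\mathbb E\,\omega(2-\omega)$. Hence
$$\delta(t)\ge E_1(t)-E_2(t)+s\qquad(0<t\le1).\tag{4.3}$$

Now let $1<t\le T$. Let $\omega^+\in\{0,1\}$ count the active $d\,\|\,n$ with $d>y$. By (4.1), $\mathbb E\omega^+\le\log t$ and $\mathbb E\,\omega\omega^+\le\frac12\mathbb E\omega^+$. Therefore
$$\mathbb P(f\ne0)\ge\mathbb E(\omega+\omega^+)(2-\omega-\omega^+)\ge\mathbb E\,\omega(2-\omega)\ge\tfrac12-E_2(t).$$

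Next fix $b\ne0$, and put $f_0(n)=\sum_{d\in D,\ d\|n}f(d)$. Let $D'=\{d\in D:f(d)\ne b\}$, $\omega'=\omega_{D'}$ and $w'=w(D')$. If $\omega=\omega'=1$, then $f_0\ne b$. If $\omega=2$ and $f_0=b$, then $\omega'=2$. Moreover,
$$\mathbb P(\omega'\ge2)\le\frac{w'^2}2\le\frac{w'}2\le\mathbb E\,\omega'(2-\omega)\le\mathbb P(\omega=\omega'=1).$$
It follows that
$$\mathbb P(f_0=b)\le\mathbb P(\omega=1)+\mathbb P(\omega\ge3)\le\mathbb E\big[\omega-\omega(\omega-1)+\tfrac23\omega(\omega-1)(\omega-2)\big].$$
Since $\mathbb P(f\ne f_0)\le\log t$, we obtain
$$\delta(t)\ge\min\big\{\tfrac12-E_2(t),\ \tfrac12-\log t+(1-2\lambda)E_2(t)-s\big\}\qquad(1<t\le T).\tag{4.4}$$

**The extremal measure.** Let $\nu^*$ be the measure $dt/t$ on $[\theta,1]$, and define $E_1^*,E_2^*$ from it as above. Put $\delta^*=E_1^*$ on $[0,1]$, and $\delta^*(t)=\frac12-\log t+E_2^*(t)$ on $[1,T]$. We have $E_2^*(t)=0$ for $t\le2\theta$, and
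$$(E_2^*)'(t)=\frac2t\log\frac{t-\theta}\theta\le e\,(t-2\theta)\qquad(2\theta\le t\le T).$$
This shows that $\delta^*$ decreases on $[1,T]$, that $\delta^*(T)=c$, and that $\int_0^Tt\,dE_2^*=2\theta-1$. In particular
$$\int_0^Tt\,d\delta^*=(1-\theta)-\theta+(2\theta-1)=0.$$
Integration by parts now gives
$$\int_0^T\delta^*=cT,\qquad\int_0^TE_2^*=T\big(c-\tfrac12+\log T\big)-(2\theta-1)<0.021.\tag{4.5}$$
The derivative bound also gives $E_2^*(1.3)<0.011$. Hence $2E_2^*(t)\le\log t$ on $[1,1.3]$, and $\delta^*<1/4$ on $[1.3,T]$.

**Comparison.** Since $d\nu\le dt/t$ on $(0,1]$, we have $E_1\ge E_1^*$. So there are random variables $S\le S^*$ with laws $2\nu$ and $2\nu^*$. Take two independent copies $(S_i,S_i^*)$ of this pair. Then
$$X(t):=E_2(t)-E_2^*(t)=\tfrac14\,\mathbb P(S_1+S_2\le t<S_1^*+S_2^*)\ge0,$$
and
$$\int_0^\infty X=\tfrac12\,\mathbb E(S^*-S)=\int_0^1(E_1-E_1^*).$$

The first term in (4.4) is at least $\delta^*-X$ for $t\le1.3$, and at least $1/4>\delta^*$ for $t\ge1.3$. The second term is at least $\delta^*-2\lambda E_2^*-s$. Integrate these bounds together with (4.3). The terms in $s$ contribute $s(1-\theta)\ge0$, so (4.5) gives
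$$\int_0^T\delta-cT\ge\int_{1.3}^\infty X-0.042\lambda.\tag{4.6}$$

Finally,
$$\int_{1.3}^\infty X=\tfrac14\,\mathbb E\min\big\{(S_1^*+S_2^*-1.3)_+,\ (S_1^*-S_1)+(S_2^*-S_2)\big\}.$$
Let $h(v)=\min\{0.07,(v-0.694)_+\}$. We have $S_i^*\ge\theta$, $\theta+0.694>1.3$ and $\theta-T/3>0.07$. So each entry of the minimum is at least
$$1_{S_1\le T/3}\,h(S_2^*)+1_{S_2\le T/3}\,h(S_1^*).$$
By independence and convexity,
$$\int_{1.3}^\infty X\ge2\lambda\int h\,d\nu^*=2\lambda\int_0^{0.07}\log\frac1{0.694+v}\,dv\ge0.14\lambda\log\frac1{0.729}\ge0.044\lambda.$$
With (4.6) this proves (4.2). Theorem 5 follows, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

We may assume that $A$ has upper density $\alpha>0$. Let $H\le\mathbb Q_{>0}$ be generated by the ratios that are $M$-rich for every $M$. Put $\Gamma=\mathbb Q_{>0}/H$, and call its elements *classes*. Constants in this section may depend on $\alpha$.

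**Step 1: for arbitrarily large $x$, some class contains $\gg x$ integers up to $x$.** Fix a large $y$, and write each integer as $s\ell$, where $s$ is its $y$-smooth part. Choose a sequence of $N$ realising the upper density, along which the relative density of $A\cap[N]$ among the integers with smooth part $s$ tends to a limit $\alpha_s$ for every $s$. Then $\sum_s\mu_y(s)\alpha_s=\alpha$. So $B=\{s:\alpha_s>\alpha/2\}$ has $\mu_y(B)\ge\alpha/2$.

For fixed $\xi>0$ and large $y$, the integers outside $[y^\xi,y^{1/\xi}]$ have $\mu_y$-measure $O(\xi)$. Take $\xi$ small. Some dyadic block $[X,2X)$ with $X\ge y^\xi/2$ then meets $B$ in measure $\gg1/\log y$, and hence contains $\gg X$ elements of $B$.

For each such $s$, the set $\{\ell\le N/s:s\ell\in A\}$ has limiting relative density more than $\alpha/4$ among the $\ell\le N/X$ with no prime factor up to $y$. If $s/s'\notin H$, the sets for $s$ and $s'$ have bounded intersection as $N\to\infty$. So these $s$ lie in at most $4/\alpha$ classes. Letting $y\to\infty$ proves the claim.

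**Step 2: there is a finite subgroup $\Gamma_0$ such that the primes with class outside $\Gamma_0$ have finite mass.** This step is in the spirit of Ruzsa [R]. By orthogonality, Step 1 gives
$$\limsup_{x\to\infty}\int_{\widehat\Gamma}\Big|\frac1x\sum_{n\le x}\chi(n)\Big|\,d\chi>0.$$
Put $\mathbb D(\chi,t)^2=\sum_p|\chi(p)-p^{it}|^2/p$. By dominated convergence and (H1), for some $C$ the closed symmetric set
$$U_C=\{\chi:\mathbb D(\chi,t)\le C\text{ for some }|t|\le C\}$$
has positive measure. By Steinhaus's theorem it generates an open subgroup $U$. By compactness, $U=U_C^{\,m}$ for some $m$.

The triangle inequality gives each $\chi\in U$ a number $t(\chi)$ with $|t(\chi)|\le mC$ and $\mathbb D(\chi,t(\chi))\le mC$. This number is unique, since $\mathbb D(1,t)=\infty$ for $t\ne0$. So $t$ is a bounded homomorphism $U\to\mathbb R$, and therefore zero.

Let $\Gamma_0$ be the annihilator of $U$, which is finite. Averaging $\mathbb D(\chi,0)^2\le(mC)^2$ over $U$ shows that the set $P$ of primes with class outside $\Gamma_0$ has finite mass.

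**Step 3: the additive function.** The class of $n$ modulo $\Gamma_0$ depends only on the $P$-part of $n$. So for every $\varepsilon>0$, finitely many classes cover all integers outside a set of upper density $\varepsilon$. Let $V$ be the set of classes containing infinitely many elements of $A$. It follows that the elements of $A$ with class outside $V$ have density zero.

Suppose $\prod v_i^{e_i}=1$ with distinct $v_i\in V$. Choosing $|e_i|$ distinct elements of $A$ in each $v_i$ and applying Lemma 2.1 gives $\sum e_i=0$. Hence $v\mapsto1$ extends from $V$ to a homomorphism $\langle V\rangle\to\mathbb Z$. Since $\mathbb Q$ is divisible, this extends to a homomorphism $\Gamma\to\mathbb Q$. This gives the required $f$, and $f(p)=0$ for $p\notin P$.

**Step 4: the density.** Since $P$ has finite mass, $\{f=1\}$ has density $\mathbb P(\sum_{p\in P}f(p)v_p=1)$, where the $v_p$ are independent geometric variables. Each $v_p$ has the law of $\sum_kkY_{p,k}$, with $Y_{p,k}$ independent Poisson variables of mean $1/(kp^k)$.

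Condition on the terms with $f(p)<0$. It then suffices to show that $\mathbb P(Z=b)<1/e$ for each $b>0$, where $Z$ is the sum of the terms with $f(p)>0$. We may assume there is such a term.

The variable $Z$ is a sum of a Poisson number, of mean $\lambda$ say, of independent identically distributed positive jumps. Let $W_j$ be the sum of the first $j$ jumps. This sequence is strictly increasing, so $\sum_j\mathbb P(W_j=b)\le1$. Also
$$\mathbb P(Z=b)=\sum_{j\ge1}e^{-\lambda}\frac{\lambda^j}{j!}\,\mathbb P(W_j=b).$$
The coefficient is at most $1/e$ for $j=1$, and at most $2/e^2$ for $j\ge2$. Finally $\mathbb P(W_1=b)<1$, because both $f(p)$ and $2f(p)$ are possible jumps. Hence $\mathbb P(Z=b)<1/e$. ∎

## 6. Proof of Theorem 6

Work in $G=\mathbb Q^\times/(\mathbb Q^\times)^2$. Given $A\subseteq[N]$, let $\|x\|$ be the least number of factors $-a$, with $a\in A$, whose product is $x$ in $G$. Put $\|x\|=\infty$ if there is no such product. Then $\|xx'\|\le\|x\|+\|x'\|$. Since $G$ has exponent $2$, we may regard $\|xx'\|$ as the distance from $x$ to $x'$. Repeated factors cancel, so $\|-1\|$ is the least odd size of a subset of $A$ with square product.

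The next proposition says that almost all of an arbitrary set $A$ is within bounded distance of a subgroup of bounded size, in a multiplicative way.

**Proposition 6.1.** *For every $\varepsilon>0$ there is $C$ such that the following holds for large $N$ and all $A\subseteq[N]$. There are $A'\subseteq A$ with $|A\setminus A'|\le\varepsilon N$, and a completely multiplicative $\pi:\mathbb N\to G$ taking at most $C$ values, such that $\|n\pi(n)\|\le C$ whenever $n\in A'$ or $n$ is a prime dividing an element of $A'$.*

*Proof.* We may assume that $\varepsilon$ is small. It suffices to discard at most an absolute constant times $\varepsilon N$ elements. Implied constants may depend on $\varepsilon$ unless stated otherwise.

Call a subset of $G$ *tame* if it is covered by $O(1)$ balls of radius $O(1)$. A product of $O(1)$ tame sets is tame.

Choose $\xi>0$ so that, with $y=N^\xi$, at most $\varepsilon N$ integers up to $N$ are $y$-smooth. Discard these from $A$. Put $L=\log N$.

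**Step 1: large primes.** We first prove the following claim.

> If $P$ is a set of primes in $(y,N]$ and at least $\varepsilon N$ elements of $A$ have a prime factor in $P$, then some ball of radius $26$ contains a subset of $P$ of mass $\gg1$.

Choose $\xi'>0$ so that at most $\varepsilon N/2$ integers up to $N$ have no prime factor in $(N^{\xi'},y]$. Summing over $p\in P$ and over $q$ in this range gives $\sum|A_{pq}|\ge\varepsilon N/2$.

An integer up to $N$ has $O(1)$ prime factors above $N^{\xi'}$, and the primes in $(N^{\xi'},N]$ have mass $O(1)$. So the pairs for which one of $p,q,pq$ is not $\gamma$-popular contribute $O(\gamma N)$. For a small fixed $\gamma$, the remaining pairs therefore satisfy $\sum1/(pq)\gg1$.

Apply Lemma 2.2 with $M=1$, so that $\|dd^*\|\le2$ for popular $d$. Number the centres in each dyadic block. If $p\in I_i$ and $q\in I_j$, then $pq\in I_{i+j}\cup I_{i+j+1}$. By pigeonholing on this alternative and on the three centre numbers, we can keep a set of pairs with $\sum1/(pq)\gg1$ on which
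$$p^*=z_1(i),\qquad q^*=z_2(j),\qquad(pq)^*=z_3(i+j)$$
for some functions $z_1,z_2,z_3$.

There are $O(L^2)$ cells $(i,j)$, and each contributes $O(L^{-2})$ to this sum. So $\gg L^2$ cells contribute $\gg L^{-2}$ each; call these *heavy*. For a heavy cell we have
$$\|z_1(i)z_2(j)z_3(i+j)\|\le6,\tag{6.1}$$
and the primes of $P\cap I_i$ within distance $2$ of $z_1(i)$ have mass $\gg1/L$.

By (Sz), there are $\gg L^3$ triples $(i,j,d)$ for which the four cells
$$(i,j+d),\quad(i+d,j),\quad(i+d,j+d),\quad(i+2d,j)$$
are all heavy. Multiply the four corresponding elements in (6.1). Every factor occurs twice except $z_1(i)$ and $z_1(i+2d)$. Hence $\|z_1(i)z_1(i+2d)\|\le24$.

Some $i$ occurs with $\gg L$ values of $d$. The ball of radius $26$ about $z_1(i)$ then proves the claim.

Now start with all the primes in $(y,N]$, and remove the primes in such a ball for as long as the claim applies. This stops after $O(1)$ rounds. For a removed prime $p$, let $\pi(p)$ be the centre of its ball. For the other primes $p>y$ put $\pi(p)=1$, and discard their multiples from $A$. These number fewer than $\varepsilon N$.

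**Step 2: small primes.** Let $B$ be the set of $y$-smooth parts of the remaining elements of $A$. The set $A$ is tame, and each remaining element has $O(1)$ prime factors above $y$, all from a tame set. So $B$ is tame.

Write $\mu=\mu_y$. By the sieve bound, the number of integers up to $N$ that have $y$-smooth part $s$ and are not themselves smooth is $O(N\mu(s))$, with an absolute constant. So we may discard parts of $B$ of measure at most $\varepsilon$. In particular we may assume $\mu(B)\ge\varepsilon$.

Put $B_p=\{s:ps\in B\}$ and $\kappa=\varepsilon^3/4$. Let $Q$ be the set of $p\le y$ with $\mu(B_p)<\kappa$, and let $\lambda$ be its mass. Under $\mu$, the number $\omega(s)$ of primes of $Q$ dividing $s$ has mean $\lambda$ and variance at most $\lambda$. Therefore
$$\varepsilon\lambda-\sqrt\lambda\le\mathbb E[1_B\,\omega]=\sum_{p\in Q}\frac{\mu(B_p)}p\le\kappa\lambda.$$
This gives $\lambda\le4/\varepsilon^2$. So the elements of $B$ with a prime factor in $Q$ have measure at most $\kappa\lambda\le\varepsilon$.

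Among the primes $p\le y$ outside $Q$, take a maximal family with pairwise disjoint sets $B_p$. It has at most $1/\kappa$ members. For every $p\le y$ outside $Q$, there are a member $p'$ and an $s$ with $ps,p's\in B$. Thus $p\in p'BB$ in $G$, and these primes form a tame set.

For each such $p$, let $\pi(p)$ be the centre of a covering ball containing it. Put $\pi(p)=1$ on $Q$, and discard the elements of $B$ with a prime factor in $Q$.

The function $\pi$ is now defined. Its image is generated by $O(1)$ elements of order at most $2$, so it has size $O(1)$. The function $\phi(n)=\|n\pi(n)\|$ is subadditive and depends only on $n$ modulo squares. It is $O(1)$ on all the primes we have kept.

**Step 3: products of small primes.** Split the remaining part of $B$ into $h=O(1)$ sets $B_1,\dots,B_h$, so that each lies in one ball of radius $O(1)$ and $\pi$ is constant on each. Then $\phi(ss')=O(1)$ for $s,s'\in B_i$. Let $\bar B_i$ be the image of $B_i$ in $G$.

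Under $\mu$, the exponent of $p$ is odd with probability $1/(p+1)$. So the image of $s$ in $G$ can be sampled in two stages. First form a set $S$ by including each $p\le y$ independently with probability $2/(p+1)$. Then take a uniform element of the subgroup $V_S$ generated by $S$.

The probability that this element lies in $\bar B_i$ while $|\bar B_i\cap V_S|<(\varepsilon/h)|V_S|$ is at most $\varepsilon/h$. After discarding measure at most $\varepsilon$ in total, every $s\in B_i$ therefore lies in some $V_S$ in which $\bar B_i$ has density at least $\varepsilon/h$. Deleting the primes of $Q$ from $S$ preserves both properties.

For a suitable $C_1=O(1)$, the set $Z=\{x\in V_S:\phi(x)\le C_1\}$ contains $1$, the generators $S$, and a translate of $\bar B_i\cap V_S$. So it generates $V_S$ and has density at least $\varepsilon/h$. Along a shortest path $x_0,x_1,\dots$ in the Cayley graph of $Z$, the sets $x_{3j}Z$ are disjoint. Hence the diameter is at most $3h/\varepsilon$, and $\phi(s)\le3hC_1/\varepsilon=O(1)$.

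Every surviving $a\in A$ is such an $s$ times $O(1)$ large primes that we have kept. So $\phi(a)=O(1)$. ∎

*Proof of Theorem 6.* Apply Proposition 6.1, and let $H$ be generated by $\{-\pi(a):a\in A'\}$. There are at most $C$ generators, each of norm at most $C+1$. Hence
$$\|x\|\le C(C+1)\qquad(x\in H).\tag{6.2}$$
If $\|-1\|>C(C+1)$, then $-1\notin H$. So the finite group generated by $-1$ and $\pi(\mathbb N)$ has a character $\chi$ with
$$\chi|_H=1,\qquad\chi(-1)=-1.\tag{6.3}$$
For any such $\chi$, the function $g=\chi\circ\pi$ equals $-1$ on $A'$. ∎

## 7. Proof of Theorem 3

**Proposition 7.1.** *There are absolute constants $K_*$ and $N_0$ with the following property. If $N\ge N_0$, $A\subseteq[N]$, $|A|\ge F(N)$ and $\|-1\|>K_*$, then $A=\{n\le N:g(n)=-1\}$ for some completely multiplicative $g:\mathbb N\to\{\pm1\}$.*

This implies Theorem 3 by a padding argument like that of Sándor in [T]. Let $k$ be large and odd, let $N\ge10k$, and let $A$ be extremal for $F_k(N)$. Then $|A|\ge F(N)\ge0.82N$. There are at most $0.61N$ squarefree integers up to $N$, so $A$ contains at least $N/10\ge k$ disjoint pairs with square product. Using these pairs, any subset of odd size at most $k$ with square product could be enlarged to one of size exactly $k$. So $\|-1\|>k$, and Proposition 7.1 applies.

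We now prove the proposition. Fix a sufficiently small absolute constant $\tau>0$. All implied constants in this section are absolute and independent of $\tau$.

### Step 1: stability

We show that there are $K_0=K_0(\tau)\ge1$ and a set $R$ of primes up to $N$ such that
$$\|g_*(p)p\|\le K_0\ \ (p\in R),\qquad\sum_{p\le N,\ p\notin R}\frac1p\le\tau,\qquad|A_*\setminus A|\le\tau N.\tag{7.1}$$

Apply Proposition 6.1 with $\varepsilon\le\tau/3$ sufficiently small. Since $|A'|\ge|A_*|-\varepsilon N$, (GS) gives the following for large $N$: every completely multiplicative $g:\mathbb N\to\{\pm1\}$ equal to $-1$ on $A'$ differs from $g_*$ on a set of primes up to $N$ of mass at most $\tau/3$.

Such a $g$ exists by (6.3), provided $K_*\ge C(C+1)$. Hence $|A'\setminus A_*|\le\tau N/3$, which gives the last assertion of (7.1). We may also change $g$ freely at the primes that divide no element of $A'$. So those primes up to $N$ have mass at most $\tau/3$.

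Now choose $\chi$ uniformly among the characters satisfying (6.3). If $g_*(p)\pi(p)\notin H$, then $\chi(\pi(p))\ne g_*(p)$ with probability at least $1/2$. So the primes $p\le N$ with $g_*(p)\pi(p)\notin H$ have mass at most $2\tau/3$.

Let $R$ consist of the primes up to $N$ outside these two exceptional sets. By (6.2), they satisfy $\|g_*(p)p\|\le C+C(C+1)$. This proves (7.1).

### Step 2: a quadratic tail bound

The next lemma shows that the integers of large norm are far fewer than the integers missing from $A$. It is modelled on the Hoffmann-Jørgensen inequality for sums of independent random variables.

**Lemma 7.2.** *Let $K\ge K_0$. Let $g:\mathbb N\to\{0,\pm1\}$ be completely multiplicative and equal to $g_*$ on $R$. For $g(n)\ne0$ put $\phi(n)=\|g(n)n\|$, and suppose $\phi(p)\le K$ whenever $p\le N$ and $g(p)\ne0$. Define $\sigma$ by*
$$\sigma N=\#\{n\le N:g(n)=-1,\ n\notin A\}.$$
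*Then $\sigma\le2\tau$, and for all $1\le x\le N$,*
$$\#\{n\le x:g(n)\ne0,\ \phi(n)>300K\}\ll\sigma^2x.$$

*Proof.* The bound $\sigma\le2\tau$ follows from (7.1). Note that $\phi$ is subadditive and depends only on $n$ modulo squares.

**(a) Small integers of large norm force missing elements.** Let $\mathcal E$ be the set of $m\le N^{1/10}$ with $g(m)\ne0$ and $\phi(m)>3K$. We claim that
$$\sum_{m\in\mathcal E}\frac1{m\log N}\ll\sigma.\tag{7.2}$$
For $m\in\mathcal E$, take $J=(N^{0.2},N^{0.3}]$ if $g(m)=1$, and $J=(N^{0.38},N^{0.4}]$ if $g(m)=-1$. There are $\gg N/(m\log N)$ pairs of primes with $q\in J$ and $N/2<mqp\le N$.

The pairs with $q\notin R$ or $p\notin R$ number $O(\tau N/(m\log N))$. To see this, fix the prime outside $R$ and count the other by Chebyshev's bound. Since $\tau$ is small, $\gg N/(m\log N)$ pairs remain.

For these pairs, $n=mqp$ has $g(n)=-1$. Also $n\notin A$, since otherwise $\phi(n)\le1$ and $\phi(m)\le1+2K\le3K$. Finally, $n$ determines $m$, $q$ and $p$. This proves (7.2).

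**(b) Small divisors of large norm are rare.** Let $\mathcal D$ be the set of squarefree $d\le N^{1/20}$ with $g(d)\ne0$ and $\phi(d)>6K$. We claim that $\beta(\mathcal D)\ll\sigma$.

Let $\Pi$ be the product of a random set of primes, where each $p\le N$ with $g(p)\ne0$ is included independently with probability $2/(p+1)\ge1/p$. Then $\Pi$ has a divisor in $\mathcal D$ with probability at least $\beta(\mathcal D)$. We also have $\mathbb P(\Pi\le N^{1/20})\gg1$. Indeed, with probability $\gg1$ no prime above $N^{1/100}$ is chosen, and Markov's inequality applies to the logarithm of the product of the rest.

Order $\mathcal D$, and let $\mathcal A_d$ be the event that $d$ is the first element dividing $\Pi$. Conditional on $d\mid\Pi$, both $\mathcal A_d$ and $\{\Pi/d\le N^{1/20}\}$ are decreasing events in the other primes. Harris's inequality gives
$$\mathbb P(\mathcal A_d,\ \Pi\le N^{1/10})\gg\mathbb P(\mathcal A_d).$$
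So with probability $\gg\beta(\mathcal D)$, we have $\Pi\le N^{1/10}$ and some $d\in\mathcal D$ divides $\Pi$.

In that event, pair each divisor $m$ of $\Pi$ with $m'=md/(m,d)^2$. Since $\phi(m)+\phi(m')\ge\phi(d)>6K$, at least half of the divisors of $\Pi$ lie in $\mathcal E$.

A uniformly chosen divisor of $\Pi$ contains each allowed prime independently with probability $1/(p+1)$. The excluded primes have mass at most $\tau$. So this divisor equals a given $m$ with probability $O(1/(m\log N))$. The claim now follows from (7.2).

**(c) Very large norm requires four such divisors.** Let $2\le n\le N$ with $g(n)\ne0$. By merging prime factors greedily, write $n/P^+(n)$ as a product of at most $40$ factors, each of which is prime or at most $N^{1/20}$.

From each factor, divide out elements of $\mathcal D$ that are minimal under divisibility, for as long as possible. Each minimal element has $\phi\le7K$, and what is left of each factor has $\phi\le6K$. If at most three elements are divided out in total, then
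$$\phi(n)\le K+240K+21K<300K.$$
So $\phi(n)>300K$ forces $n/P^+(n)\in\mathcal U$, where $\mathcal U$ is the set of multiples of the product set $\mathcal D^4$. By (AK) and (b), $\mathcal U$ has density $\beta_4\ll\sigma^4$.

**(d) Counting up to $x$.** We may assume $x\ge2$ and $\beta_4>0$. Put $\xi=\sqrt{\beta_4}$. The sieve bound shows that $O(\xi x)$ integers $2\le n\le x$ have $P^+(n)\le x^\xi$. The other $n\le x$ with $n/P^+(n)\in\mathcal U$ number
$$\ll\sum_{m\in\mathcal U,\ m\le x}\frac{x}{m\,\xi\log x}\ll\frac x\xi\,\mu_x(\mathcal U)\le\frac{x\beta_4}\xi.$$
The total is $O(x\sqrt{\beta_4})=O(\sigma^2x)$. ∎

### Step 3: conclusion

First apply Lemma 7.2 with $K=K_0$ to the function equal to $g_*$ on $R$ and to $0$ at all other primes. Since $\tau$ is small, for every $x\le N$ all but $2\tau x$ integers $m\le x$ satisfy
$$\|g_*(m)m\|\le300K_0.\tag{7.3}$$

Put $K_1=300K_0+1$. Let $Q$ be the set of primes $p\le N$ with both $\|p\|>K_1$ and $\|-p\|>K_1$. It is disjoint from $R$, so its mass $\lambda$ is at most $\tau$. If $p\in Q$ and $pm\in A$, then $m$ violates (7.3). Hence at most $2\tau\lambda N$ elements of $A$ have a prime factor in $Q$.

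Define a completely multiplicative $g$ as follows. Put $g=g_*$ on $R$ and $g=0$ on $Q$. At each other prime $p\le N$, choose a sign with $\|g(p)p\|\le K_1$. The values at primes above $N$ play no role and may be taken to be $1$.

Apply Lemma 7.2 to $g$ with $K=K_1$, and take $K_*\ge300K_1+1$. If $a\in A$ and $g(a)=1$, then
$$\phi(a)=\|a\|\ge\|-1\|-1>300K_1.$$
So there are $O(\sigma^2N)$ such $a$. This is at most $\sigma N/2$, because $\sigma\le2\tau$. Writing $N_-=\#\{n\le N:g(n)=-1\}$, we obtain
$$|A|\le N_--\tfrac12\sigma N+2\tau\lambda N.\tag{7.4}$$

On the other hand, replace the zeros of $g$ on $Q$ by independent random signs. The integers up to $N$ with exactly one prime factor in $Q$, counted with multiplicity, number at least
$$\sum_{p\in Q}(1-\lambda)\lfloor N/p\rfloor\ge\lambda N/4.$$
Each of them receives the value $-1$ with probability $1/2$. Therefore
$$F(N)\ge N_-+\lambda N/8.\tag{7.5}$$

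Since $|A|\ge F(N)$ and $\tau<1/16$, inequalities (7.4) and (7.5) force $\sigma=\lambda=0$. So $Q$ is empty and $g$ takes values in $\{\pm1\}$. Every $n\le N$ with $g(n)=-1$ lies in $A$, and no $a\in A$ has $g(a)=1$. This proves Proposition 7.1, and hence Theorem 3. ∎
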